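\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Highly symmetric sets below dimension nine]{No highly symmetric set in dimension below nine is a counterexample to Borsuk's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\le8$. We prove that a compact set in $\R^n$ can be divided into $n+1$ parts of smaller diameter if it is invariant under a connected irreducible group of rotations, or if it is an orbit of a connected semisimple group of rotations. The recent counterexample in $\R^9$ has both properties, so the restriction on $n$ is sharp. The main case is the complex projective plane in $\R^8$, whose Borsuk number we show to be exactly nine. The partition comes from nine equiangular lines in $\CC^3$, tilted slightly so that the open caps of radius $\pi/4$ around them cover the plane. We also show that the nine-dimensional counterexample needs exactly eleven parts.
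\end{abstract}
\maketitle

\section{Introduction}
The \emph{Borsuk number} $b(A)$ of a bounded set $A\subset\R^n$ with more than one point is the smallest size of a partition of $A$ into sets of diameter less than $\diam A$. Borsuk's question~\cite{Borsuk}, usually called his conjecture, is whether $b(A)\le n+1$ always holds. In Gr\"unbaum's variant~\cite{Grunbaum} one asks for a cover of $A$ by $n+1$ closed balls of diameter $\diam A$. Both answers are positive for $n\le3$ and negative for large $n$; for Borsuk's question the negative answer is due to Kahn and Kalai~\cite{KK}. In neither problem is the first dimension of failure known. The best bound for the Borsuk number in $\R^4$ is six, see~\cite{Tolmachev} and the references there.

The smallest known counterexamples to both assertions are projective spaces. For $\F\in\{\R,\CC\}$, let $H_m(\F)$ be the real vector space of traceless Hermitian $m\times m$ matrices over $\F$, with $\ip XY=\tr(XY)$. Put
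\begin{equation}\label{eq:projectors}
 p(z)=\frac{zz^*-I/m}{\sqrt2},\qquad
 V_m(\F)=\{p(z):z\in\F^m,\ \norm z=1\}.
\end{equation}
Then $\norm{p(z)-p(w)}^2=1-|w^*z|^2$, so $V_m(\F)$ has diameter $1$, and two of its points are at distance $1$ exactly when the corresponding lines are orthogonal. OpenAI~\cite{OpenAI} proved that $V_4(\R)\subset\R^9$ has Borsuk number at least $11$. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} then proved that $V_3(\R)\subset\R^5$ needs more than six balls of diameter $1$, although six parts suffice for its Borsuk partition.

Between these two sets lies the complex projective plane $V_3(\CC)\subset\R^8$, a natural candidate for a smaller counterexample to Borsuk's conjecture. Glazyrin~\cite{Glazyrin} obtained strong lower bounds for the Borsuk numbers of complex projective spaces of high dimension, but his volume argument does not decide this case. More generally, one may ask whether some other continuous group of symmetries gives a counterexample below dimension nine. We answer this for two classes of sets.

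Call a compact set $A\subset\R^n$ of positive diameter \emph{highly symmetric} if, for some choice of origin, there is a compact connected group $G\subset SO(n)$ such that at least one of the following holds:
\begin{enumerate}
\item[(i)] $G$ acts irreducibly on $\R^n$, and $A$ is invariant under $G$;
\item[(ii)] $G$ is semisimple, and $A$ is an orbit of $G$.
\end{enumerate}
In (i) the set may be any compact union of orbits, and in (ii) the action may be reducible. The sets $V_3(\R)$, $V_3(\CC)$ and $V_4(\R)$ satisfy both conditions.

\begin{theorem}\label{thm:main}
If $n\le8$, then every highly symmetric set $A\subset\R^n$ satisfies $b(A)\le n+1$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
Among highly symmetric sets, Borsuk's assertion first fails in dimension nine, and Gr\"unbaum's assertion first fails in dimension five.
\end{corollary}

\begin{theorem}\label{thm:exact}
We have $b(V_3(\CC))=9$ and $b(V_4(\R))=11$.
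\end{theorem}

The closest earlier result of this kind is the theorem of Rogers~\cite{Rogers} that Borsuk's assertion holds for sets with the symmetry group of a regular simplex. Theorem~\ref{thm:main} falls short of determining the first dimension of failure for arbitrary sets. Borsuk's question for $4\le n\le8$ and Gr\"unbaum's question for $n=4$ remain open. We also do not treat orbits of finite groups or of tori.

Representation theory reduces the proof to five actions. Two of them, on $H_3(\R)$ and $H_3(\CC)$, are handled in Section~\ref{sec:planes} by covering the projective plane with caps and sorting matrices by their top eigenspaces. In Section~\ref{sec:cubics} a moment inequality deals with the action of $SO(3)$ on $\R^7$. The two reducible actions are considered in Section~\ref{sec:reducible}, and the reduction itself is carried out in Section~\ref{sec:completion}. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}.

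\section{Partitions by cones}\label{sec:cones}
From now on $A$ is compact and $\diam A=1$. A \emph{diametral pair} is a pair of points of $A$ at distance $1$. A closed subset of $A$ containing no such pair has diameter less than $1$. Hence $b(A)\le N$ whenever $A$ is covered by $N$ closed sets none of which contains a diametral pair.

The next lemma collects what we need about two classical partitions of space, by the cones of a regular simplex and by octants.

\begin{lemma}\label{lem:cones}
Let $A\subset\R^n$, and let $L:\R^n\to\R^k$ be linear.
\begin{enumerate}
\item[(a)] If $\ip{Lx}{Ly}<-\frac{k}{k+2}\norm{Lx}\norm{Ly}$ for every diametral pair $x,y$, then $b(A)\le k+1$.
\item[(b)] If $k=3$ and $\ip{Lx}{Ly}<0$ for every diametral pair $x,y$, then $b(A)\le8$.
\item[(c)] If $\norm x^2<\frac{n+2}{4(n+1)}$ for all $x\in A$, then $b(A)\le n+1$. This applies in particular when $A=-A$.
\end{enumerate}
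\end{lemma}

\begin{proof}
Identify $\R^k$ with the hyperplane $x_0+\dots+x_k=0$ in $\R^{k+1}$, and cover it by the closed convex cones
\[
 K_i=\{x:x_i\ge x_j\text{ for all }j\},\qquad 0\le i\le k.
\]
Put $a(x)=(x_0-x_j)_{j=1}^k$. Then $\norm x^2=\norm{a(x)}^2-\bigl(\sum_ja_j(x)\bigr)^2/(k+1)$, and the Cauchy--Schwarz inequality gives
\[
 \norm x^2\le\norm{a(x)}^2\le(k+1)\norm x^2.
\]
If $x,y\in K_0$, the vectors $a(x)$ and $a(y)$ have nonnegative entries, so
\[
 \norm{x-y}^2\le\norm{a(x)-a(y)}^2\le\norm{a(x)+a(y)}^2\le(k+1)\norm{x+y}^2.
\]
Applying this to unit vectors, and using symmetry, we obtain
\begin{equation}\label{eq:simplex}
 \ip xy\ge-\frac k{k+2}\norm x\norm y,\qquad x,y\in K_i.
\end{equation}
The sets $L^{-1}(K_i)$ now give (a), and the inverse images of the eight closed octants give (b).

For (c), take $k=n$ and $R=\max_{x\in A}\norm x$. By~\eqref{eq:simplex}, two points of $A\cap K_i$ have squared distance at most $4R^2(n+1)/(n+2)<1$. Finally, $A=-A$ implies $R\le1/2$.
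\end{proof}

\section{The real and complex projective planes}\label{sec:planes}
In this section $\beta=1$ if $\F=\R$ and $\beta=2$ if $\F=\CC$. Thus $H_3(\F)$ has dimension $3\beta+2$.

\subsection{A covering by caps}
For $0\le\varepsilon\le1/2$, consider the $3\beta+3$ unit vectors
\begin{equation}\label{eq:centres}
 w_{j,\zeta}=\sqrt{\frac{1+\varepsilon}2}\,e_j+\zeta\sqrt{\frac{1-\varepsilon}2}\,e_{j+1},
 \qquad j=1,2,3,\quad\zeta^{\beta+1}=1,
\end{equation}
where $e_1,e_2,e_3$ is the standard basis of $\F^3$ and indices are taken modulo three. For $\F=\CC$ and $\varepsilon=0$ they span one of the well-known systems of nine equiangular lines in $\CC^3$, see~\cite{RBSC}. The open caps of radius $\pi/4$ around those nine lines miss only the three coordinate axes. A small positive $\varepsilon$ closes these three holes.

\begin{lemma}\label{lem:caps}
There are $\varepsilon\in(0,1/2]$ and $\delta>0$ such that the closed caps
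\[
 C_{j,\zeta}=\Bigl\{z\in\F^3:\norm z=1,\ |w_{j,\zeta}^*z|^2\ge\tfrac12+\delta\Bigr\}
\]
cover the unit sphere of $\F^3$. No cap contains two orthogonal vectors.
\end{lemma}

\begin{proof}
The last assertion is Bessel's inequality. For a unit vector $z$, write
\[
 r_j=|z_j|,\qquad h_j=2\max_\zeta\Rea(\zeta z_j\bar z_{j+1}),\qquad c=\sqrt{1-\varepsilon^2}.
\]
In the real case $h_j=2r_jr_{j+1}$. In the complex case, every nonzero number can be rotated by a cube root of unity so that its argument lies in $[-\pi/3,\pi/3]$. In both cases, therefore,
\begin{equation}\label{eq:phase}
 h_j\ge r_jr_{j+1}.
\end{equation}
When $r_jr_{j+1}>0$, equality holds only if $\F=\CC$ and $(z_j\bar z_{j+1})^3$ is a negative real number. Expanding the square, we find
\begin{equation}\label{eq:F}
 F_j:=2\max_\zeta|w_{j,\zeta}^*z|^2-1
 =\varepsilon(r_j^2-r_{j+1}^2)+ch_j-r_{j+2}^2.
\end{equation}
By compactness it suffices to choose $\varepsilon>0$ so that $\max_jF_j>0$ for every $z$. Let $U$ be the relatively open set of unit vectors for which one of $r_1,r_2,r_3$ is more than twice each of the other two.

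\medskip
\noindent\textit{Near the coordinate axes.}
Let $z\in U$ and let $\varepsilon\in(0,1/2]$ be arbitrary. By cyclic symmetry we may assume $r_2,r_3<r_1/2$. From~\eqref{eq:phase} and~\eqref{eq:F},
\[
 F_1+F_3\ge cr_1(r_2+r_3)-(1+\varepsilon)r_2^2-(1-\varepsilon)r_3^2
 \ge\Bigl(c-\frac34\Bigr)r_1(r_2+r_3).
\]
Since $c\ge\sqrt3/2>3/4$, this is positive unless $r_2=r_3=0$. In that case $F_1=\varepsilon>0$.

\medskip
\noindent\textit{Away from the coordinate axes.}
Let $z\notin U$, and first take $\varepsilon=0$. Choose $j$ so that $r_{j+2}$ is the smallest of the three moduli. The other two are positive because $z\notin U$. Hence
\[
 F_j\ge r_jr_{j+1}-r_{j+2}^2>0
\]
unless $r_1=r_2=r_3$. If the moduli are equal and no $F_j$ is positive, then equality holds in~\eqref{eq:phase} for all three indices. The three numbers $(z_j\bar z_{j+1})^3$ are then negative. This is impossible, since their product is $(r_1r_2r_3)^6>0$.

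Thus, for $\varepsilon=0$, the function $\max_jF_j$ has a positive minimum on the compact complement of $U$. It is jointly continuous in $(z,\varepsilon)$, so it stays positive there for all small $\varepsilon>0$.
\end{proof}

\subsection{Invariant sets of Hermitian matrices}
The group $SO(3)$ acts on $H_3(\R)$, and $SU(3)$ acts on $H_3(\CC)$, by conjugation. For the single orbit $V_3(\R)$ the next statement was proved in~\cite{ABPR}, using the regular dodecahedron.

\begin{proposition}\label{prop:Hermitian}
If $A\subset H_3(\F)$ is invariant under conjugation, then $b(A)\le3\beta+3$.
\end{proposition}

\begin{proof}
The points of $V_3(\F)$ have norm $1/\sqrt3>1/2$, so $A$ cannot contain both $V_3(\F)$ and $-V_3(\F)$. Replacing $A$ by $-A$ if necessary, we assume
\begin{equation}\label{eq:sign}
 -V_3(\F)\not\subset A.
\end{equation}
Let $E(X)$ denote the eigenspace of $X$ for its largest eigenvalue. We claim that
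\begin{equation}\label{eq:orthogonal}
 E(X)\perp E(Y)\quad\text{for every diametral pair }X,Y.
\end{equation}

The average of an orbit is a traceless scalar matrix, hence zero. So every $X\in A$ has a conjugate $X'$ with $\ip X{X'}\le0$, and $\norm X^2\le1/2$. In particular, neither member of a diametral pair is zero.

Let $X,Y$ be such a pair. Among its conjugates, $Y$ has the least scalar product with $X$. Differentiation gives $\tr(\Omega(YX-XY))=0$ for every traceless skew-Hermitian $\Omega$ over $\F$. The commutator is itself such a matrix, so $XY=YX$. In a common orthonormal eigenbasis write
\[
 X=\diag(x_1,x_2,x_3),\qquad Y=\diag(y_1,y_2,y_3).
\]
Interchanging two diagonal entries of $Y$ gives a conjugate of $Y$, whence
\begin{equation}\label{eq:opposite}
 (x_i-x_j)(y_i-y_j)\le0\quad\text{for all }i,j.
\end{equation}

Suppose that~\eqref{eq:orthogonal} fails. Both eigenspaces are spanned by basis vectors, so they share one, say the first. By~\eqref{eq:opposite}, for each of $j=2,3$ we have $x_j=x_1$ or $y_j=y_1$. Neither matrix is scalar. After renumbering, it follows that
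\[
 X=\frac s{\sqrt6}\diag(1,1,-2),\qquad Y=\frac t{\sqrt6}\diag(1,-2,1),\qquad s,t>0.
\]
Then $1=\norm{X-Y}^2=s^2+st+t^2$. Comparing each of $X,Y$ with its own permuted copy gives $3s^2\le1$ and $3t^2\le1$. Therefore $s=t=1/\sqrt3$, and $X\in-V_3(\F)$. Since $-V_3(\F)$ is an orbit, this contradicts~\eqref{eq:sign}. The claim is proved.

For the caps of Lemma~\ref{lem:caps}, put
\[
 A_{j,\zeta}=\{X\in A:E(X)\cap C_{j,\zeta}\ne\varnothing\}.
\]
These $3\beta+3$ sets cover $A$. They are closed, because the caps are compact and the largest eigenvalue is continuous. By~\eqref{eq:orthogonal}, a diametral pair in $A_{j,\zeta}$ would give two orthogonal vectors in $C_{j,\zeta}$, and there are none.
\end{proof}

\section{Harmonic cubics}\label{sec:cubics}
The seven-dimensional irreducible representation of $SO(3)$ is its action on harmonic cubic forms in three variables. Its complexification is the space of binary sextics. We use the classical theorem that the algebra of polynomial invariants of the binary sextic is generated by homogeneous elements of degrees $2$, $4$, $6$, $10$ and $15$, see~\cite{GY}. Thus every homogeneous $SO(3)$-invariant polynomial on $\R^7$ of odd degree less than $15$ is zero.

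This forces every orbit to contain a nearly antipodal pair. The argument is in the spirit of the polynomial method for spherical designs~\cite{DGS}.

\begin{lemma}\label{lem:moments}
For every unit vector $x\in\R^7$ there is $g\in SO(3)$ with $\ip{gx}x\le-\sqrt{11/17}$.
\end{lemma}

\begin{proof}
With respect to the Haar probability measure, define
\[
 P_k(y)=\int\ip{gx}y^k\,dg,\qquad m_k=P_k(x).
\]
The polynomials $P_k$ are invariant, so $m_{11}=m_{13}=0$. Also $m_{10}>0$. Let $-\kappa=\min_g\ip{gx}x$; since $m_{11}=0$, we have $\kappa>0$. The polynomial
\[
 t^{10}(t+\kappa)(t-\kappa)^2=t^{13}-\kappa t^{12}-\kappa^2t^{11}+\kappa^3t^{10}
\]
is nonnegative for $t\ge-\kappa$. Substituting $t=\ip{gx}x$ and integrating gives
\begin{equation}\label{eq:upper}
 m_{12}\le\kappa^2m_{10}.
\end{equation}

For a bound in the other direction, use the Fischer scalar product $[P,Q]=P(\partial)Q$ on forms of equal degree. It satisfies
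\[
 [\ip u\cdot^k,\ip v\cdot^k]=k!\,\ip uv^k,
\]
so $[P_k,P_k]=k!\,m_k$. The Laplacian $\Delta$ is adjoint to multiplication by $\norm y^2$. Forms of degree ten are spanned by the products $Q=\norm y^{10-\ell}h$, where $h$ is a harmonic form of even degree $\ell\le10$. In seven variables,
\[
 \Delta(\norm y^2Q)=(12-\ell)(17+\ell)\,Q.
\]
The largest of these eigenvalues is $204$. Hence $[\Delta P,\Delta P]\le204\,[P,P]$ for every form $P$ of degree twelve. Since $\Delta P_{12}=132P_{10}$, we get
\[
 132^2\cdot10!\,m_{10}\le204\cdot12!\,m_{12},
\]
that is, $11m_{10}\le17m_{12}$. Together with~\eqref{eq:upper}, this gives $\kappa^2\ge11/17$.
\end{proof}

\begin{proposition}\label{prop:cubics}
If $A\subset\R^7$ is invariant under the irreducible action of $SO(3)$, then $b(A)\le8$.
\end{proposition}

\begin{proof}
We have $11/17>49/81$. By Lemma~\ref{lem:moments}, for each nonzero $x\in A$ there is $g$ with
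\[
 1\ge\norm{x-gx}^2>2\Bigl(1+\frac79\Bigr)\norm x^2.
\]
Thus $\norm x^2<9/32$, and Lemma~\ref{lem:cones}(c) applies.
\end{proof}

\section{Two reducible actions}\label{sec:reducible}
Identify $SU(2)$ with the unit quaternions, $\R^4$ with all quaternions, and $\R^3$ with the imaginary ones.

\begin{lemma}\label{lem:34}
Let $SU(2)$ act on $\R^3\oplus\R^4$ by $g(v,q)=(gv\bar g,gq)$. If $A$ is the orbit of a point with both components nonzero, then $b(A)\le8$.
\end{lemma}

\begin{proof}
Let $(v,q)\in A$. Write $g=\cos t+u\sin t$ with a unit vector $u\in\R^3$, and put $c=\cos t$. Then
\[
 \ip q{gq}=c\norm q^2,\qquad
 \ip v{gv\bar g}=(2c^2-1)\norm v^2+2(1-c^2)\ip uv^2.
\]
The points $(v,q)$ and $g(v,q)$ form a diametral pair when the sum of these two quantities is least. This requires that $(1-c^2)\ip uv^2=0$ and that $c$ be the unique minimizer
\[
 c_0=\max\Bigl\{-1,-\frac{\norm q^2}{4\norm v^2}\Bigr\}<0
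\]
of $c\norm q^2+(2c^2-1)\norm v^2$ on $[-1,1]$. The number $c_0$ is constant on the orbit. So every diametral pair $(v,q),(v',q')$ satisfies
\[
 \ip q{q'}=c_0\norm q^2,\qquad \ip v{v'}=(2c_0^2-1)\norm v^2.
\]
If $c_0<-2/3$, apply Lemma~\ref{lem:cones}(a) to the projection onto $\R^4$. Otherwise $2c_0^2-1\le-1/9$, and we apply Lemma~\ref{lem:cones}(b) to the projection onto $\R^3$.
\end{proof}

\begin{lemma}\label{lem:35}
Let $SO(3)$ act on $\R^3\oplus H_3(\R)$ by $g(v,X)=(gv,gXg^T)$. If $A$ is the orbit of a point with nonzero first component, then $b(A)\le8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cones}(b), it is enough to show that $\ip vw<0$ for every diametral pair $(v,X),(w,Y)$. Let $D$ be the group of the four rotations which are diagonal in a fixed orthonormal eigenbasis of $Y$. They fix $Y$, and their sum is the zero matrix. The points $(dw,Y)$ lie in $A$, so
\[
 \ip v{dw}\ge\ip vw\quad(d\in D),\qquad\sum_{d\in D}\ip v{dw}=0.
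\]
Suppose that $\ip vw\ge0$. Then all four scalar products vanish, and each $(dw,Y)$ forms a diametral pair with $(v,X)$. Rotating $(v,X)$ and differentiating, we obtain
\[
 \ip{\Omega v}{dw}+\ip{\Omega X-X\Omega}Y=0
\]
for every skew-symmetric $\Omega$ and every $d\in D$. Summation over $d$ shows that the second term is zero. Hence $\ip{\Omega v}w=0$ for all $\Omega$, so $w$ is parallel to $v$. This is impossible, because $v$ and $w$ are nonzero and orthogonal.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
We use the standard list of low-dimensional representations of compact simple groups, which follows from Weyl's dimension formula, see~\cite{BtD}.

\begin{lemma}\label{lem:list}
Let $2\le n\le8$, and let $G\subset SO(n)$ be compact, connected and irreducible. Then $-x\in Gx$ for every $x\in\R^n$, unless the action is that of $SO(3)$ on $H_3(\R)$, of $SO(3)$ on harmonic cubics, or of $SU(3)$ on $H_3(\CC)$.
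\end{lemma}

\begin{proof}
Either the complexified representation is irreducible, or $\R^n$ is itself an irreducible complex representation of dimension at most four. If $G$ has a central circle, then by Schur's lemma this circle consists of all unimodular scalars, and $-I\in G$. Otherwise $G$ is semisimple. If it has more than one simple factor, the irreducible complex representation is a nontrivial tensor product. As $3\cdot3>8$, one tensor factor is the two-dimensional representation of $SU(2)$, and again $-I\in G$.

Let $G$ have one simple factor. Apart from the three listed actions, the possibilities with irreducible complexification are
\[
 SO(n)\text{ on }\R^n\ (n=3,5,6,7,8),\qquad G_2\text{ on }\R^7,\qquad \mathrm{Spin}(7)\text{ on }\R^8.
\]
The other possibilities are $SU(k)$ on $\CC^k$ for $k=2,3,4$, the group $Sp(2)$ on $\CC^4$, and $SU(2)$ on binary cubics. The last of these contains $-I$, and all the others are transitive on the unit sphere.
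\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. Let $n\ge2$ and assume condition (i). By Lemma~\ref{lem:list}, either $A=-A$ and Lemma~\ref{lem:cones}(c) applies, or we are in the situation of Proposition~\ref{prop:Hermitian} or Proposition~\ref{prop:cubics}.

Now assume (ii). Move the origin to the centroid of the orbit, and replace $\R^n$ by the linear span of $A$; this does not increase $n$. There is then no nonzero fixed vector, and every point of $A$ has a nonzero component in each irreducible summand. The irreducible case has been settled. A nontrivial real representation of a connected semisimple group has dimension at least three. Hence it remains to consider an orthogonal sum $W_1\oplus W_2$ of two irreducible representations, of dimensions
\[
 (3,3),\quad(3,4),\quad(3,5)\quad\text{or}\quad(4,4).
\]

Replace $G$ by its universal cover, which is a product of simple factors. The image of $G$ is $SO(3)$ on a summand of dimension three. It is $SU(2)$ or $SO(4)$ in dimension four, and $SO(3)$ or $SO(5)$ in dimension five. In dimensions three and four, every simple factor which acts nontrivially is a copy of $SU(2)$ and is transitive on the unit sphere. Choose such a factor $S$ for $W_1$.

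If $S$ acts trivially on $W_2$, the $W_1$-components of every diametral pair are opposite. Lemma~\ref{lem:cones}(a) then gives $b(A)\le\dim W_1+1$.

Suppose that $S$ acts nontrivially on $W_2$ as well. In the case $(4,4)$, the element $-1\in S$ acts as $-I$, so $A=-A$. In the case $(3,3)$, we may identify the action with that of $SO(3)$ on pairs of vectors in $\R^3$. The half-turn about an axis perpendicular to both vectors negates them, so again $A=-A$. The case $(3,5)$ is Lemma~\ref{lem:35}.

In the case $(3,4)$, if no other factor acts on $W_2$, then Lemma~\ref{lem:34} gives $b(A)\le8=n+1$. If another factor does act on $W_2$, it is transitive on the unit sphere of $W_2$ and trivial on $W_1$. The $W_2$-components of every diametral pair are then opposite, and $b(A)\le5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first statement follows from Theorem~\ref{thm:main} and the bound $b(V_4(\R))\ge11$ of~\cite{OpenAI}. For the second, let $2\le n\le4$. A set satisfying (ii) spans an irreducible representation after the reduction above. So by Lemma~\ref{lem:list} every highly symmetric set has a centre of symmetry, and lies in a single ball of its own diameter. The latter is also true of every bounded subset of the line. In dimension five, $V_3(\R)$ is a counterexample by~\cite[Theorem~1]{ABPR}.
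\end{proof}

\section{Borsuk numbers of the projective spaces}\label{sec:exact}
The lower bound for $V_3(\CC)$ adapts the Borsuk--Ulam argument used for real projectors in~\cite{OpenAI}. The upper bound for $V_4(\R)$ uses one cap together with cones over a covering of $\Sph^2$, as in Lassak's construction~\cite{Lassak}. The covering comes from the classical ten-point arrangement formed by a square antiprism and two poles.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\textit{The complex projective plane.}
Proposition~\ref{prop:Hermitian} gives $b(V_3(\CC))\le9$. Conversely, take a partition into $N$ sets of smaller diameter. Enlarging them slightly gives open sets $U_1,\dots,U_N$ which cover the space of lines in $\CC^3$, none containing two orthogonal lines.

For a unit vector $X\in H_3(\CC)$, let $X_+\ne0$ be its positive spectral part. Let $O_i$ be the set of those $X$ for which the range of $X_+$ contains a line from $U_i$. The sets $O_i$ cover $\Sph^7$. They are open, since $X_+z$ depends continuously on $X$ for each fixed $z$. The ranges of $X_+$ and $(-X)_+$ are orthogonal, so no $O_i$ contains an antipodal pair. By the Lusternik--Schnirelmann theorem, every cover of $\Sph^7$ by eight open sets has a member containing such a pair. Hence $N\ge9$.

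\medskip
\noindent\textit{Ten caps on $\Sph^2$.}
Consider the poles $\pm e_3$ and the eight points
\[
 u_k=\frac1{\sqrt{29}}\Bigl(5\cos\frac{k\pi}4,\ 5\sin\frac{k\pi}4,\ 2(-1)^k\Bigr),\qquad k\in\mathbb Z/8\mathbb Z.
\]
The $u_k$ are the vertices of a square antiprism with the origin in its interior. Project its faces radially to $\Sph^2$, and split each of the two squares into four triangles at its pole. This covers $\Sph^2$ by sixteen triangles, each congruent to $e_3u_0u_2$ or to $u_{-1}u_0u_1$.

Put $\nu=(0.68,\,0.68,\,1)$ for the first of these triangles and $\nu=(1.3,\,0,\,-0.5)$ for the second. In both cases $\norm\nu^2\le1.94$, and $\ip\nu v\ge1$ for each vertex $v$, as $\sqrt{29}<5.4$. Let the unit vector $x=\sum_v\lambda_vv$, with all $\lambda_v\ge0$, lie in the triangle. Then
\[
 \sum_v\lambda_v\le\ip\nu x\le\sqrt{1.94},\qquad
 1=\sum_v\lambda_v\ip xv.
\]
So $\ip xv\ge1/\sqrt{1.94}>1/\sqrt2$ for some vertex $v$. Thus ten closed caps $D_1,\dots,D_{10}$ of angular radius less than $\pi/4$ cover $\Sph^2$.

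\medskip
\noindent\textit{The real projective space.}
Every line in $\R^4$ contains a unit vector $(y,s)\in\R^3\times\R$ with $s\ge0$. These vectors are covered by the eleven compact sets
\[
 B_0=\{s\ge3/4\},\qquad
 B_i=\{0\le s\le3/4,\ y/\norm y\in D_i\},\quad1\le i\le10.
\]
Any two vectors in the same $B_i$ have positive scalar product; for $B_0$ this follows from $3/4>1/\sqrt2$. The sets $p(B_i)$ therefore have diameter less than $1$, and $b(V_4(\R))\le11$. The reverse inequality is the theorem of~\cite{OpenAI}.
\end{proof}

\section*{AI use disclosure}
An AI system produced the arguments and the text of this paper.

\end{document}
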